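# Superspecial representations and the value $u=-1$

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $W$ denotes a Weyl group and $\mathrm{Irr}(W)$ the set of its complex irreducible representations, up to isomorphism. Each $E\in\mathrm{Irr}(W)$ has a generic degree $D_E(u)$. In [L25] Lusztig calls a special representation $E$ *superspecial* if $D_E$ vanishes at $u=-1$ to the same order as the Poincaré polynomial of $W$. He proves that there is at most one such $E$, and he determines the degree and the shape of a polynomial $P_E$ complementary to $D_E$. We give a shorter proof of his theorem, which is restated in 1.3.

The proof in [L25] is type by type. In the classical types it computes the order of vanishing of every $D_E$ and maximizes it by two chains of inequalities. In the exceptional types it inspects the tables of generic degrees, which cover 228 representations. The degree of $P_E$ is found separately in each case.

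Our proof starts from the fact that the substitution $v\mapsto -v^{-1}$ (where $v^2=u$) preserves the relations of the Hecke algebra and fixes the point $v=\sqrt{-1}$. Together with the orthogonality relations, this gives the degree of $P_E$ for all $W$ at once. It also leaves only six candidates in the five exceptional types together. The classical types are settled by a single cancellation, with no inequalities.

The proof is not entirely free of cases. Like [L25], it uses the formulas for $D_E$ in [L84] and, to a smaller extent, the exceptional tables. No result of [L25] is used.

Several ingredients are old. Formula 2.2(a) is a form of the hook formula in type $A$ and of Olsson's hook and cohook formula [O] in types $B$ and $D$; we derive it in a few lines. Detecting defect zero by the absence of hooks or cohooks is standard in block theory, see [BMM] and, for Hecke algebras, [CJ]. Twisting characters of Hecke algebras by field automorphisms is also standard, see [GP, Ch. 9]. In type $A$ the symmetry 1.5(c) reflects the classical fact that $2$-cores are self-conjugate.

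§1 contains the statement and the uniform part of the proof. The classical types are treated in §2 and the exceptional types in §3.

**0.2. Notation.** We put $\mathbf N=\{0,1,2,\dots\}$ and write $\Phi_d$ for the $d$-th cyclotomic polynomial. For nonzero $f,g\in\mathbf Q(u)$, the notation $f\doteq g$ means that $f/g=cu^j$ for some $c\in\mathbf Q^*$, $j\in\mathbf Z$.

## 1. The theorem and a symmetry of Schur elements

**1.1.** Write $I$ for the set of simple reflections, $e_i$ ($i\in I$) for the exponents, and $w_0$ for the longest element of $W$. Let $r$ be the number of orbits of $s\mapsto w_0sw_0$ on $I$.

The generic degree $D_E(u)\in\mathbf Q[u]$ satisfies $D_E(1)=\dim E$. An integer $a_E\ge0$, an integer $c_E\ge1$ and a product $P_E$ of cyclotomic polynomials are defined by

$$D_E(u)=\frac{u^{a_E}\prod_{i\in I}(u^{e_i+1}-1)}{(-1)^{\deg P_E}\,c_E\,P_E(-u)},\tag{a}$$

see [L84]. (In [L25, 1.1(a)] the product is printed with $r$ factors. The formulas for $P_E$ given there show that all $\sharp I$ exponents are meant.)

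**1.2.** Let $b_E$ be the least $j$ such that $E$ occurs in the $j$-th symmetric power of the reflection representation. One has $b_E\ge a_E$ [L84, 4.1], and $E$ is *special* when equality holds. Let $\gamma_E$ be the order of vanishing of $D_E(u)$ at $u=-1$.

**Theorem 1.3** (Lusztig).

(i) *Every $E\in\mathrm{Irr}(W)$ satisfies $\gamma_E\le r$.*

(ii) *At most one special $E$ satisfies $\gamma_E=r$.*

(iii) *For such an $E$, the polynomial $P_E$ lies in $\mathbf N[u]$, has degree $2a_E+\sharp I$, and is a product of polynomials $1+u^s+\dots+u^{(l-1)s}$ with $s\ge1$ and $l$ a prime divisor of $2c_E$.*

The proof occupies 1.4–3.2.

**1.4.** Since $-w_0$ permutes the simple roots with $r$ orbits, the eigenvalue $-1$ of $w_0$ has multiplicity $r$. By Springer's theorem [S, 4.2], an element of $W$ having a regular eigenvector with eigenvalue $\zeta$ has eigenvalues $\zeta^{-e_i}$ ($i\in I$). This applies to $w_0$ with $\zeta=-1$, the eigenvector being the sum of the positive roots. So exactly $r$ exponents are odd, and the numerator of 1.1(a) vanishes to order $r$ at $u=-1$. Hence:

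(a) *$r-\gamma_E$ is the order of vanishing of $P_E(u)$ at $u=1$.*

This proves 1.3(i). It also shows that $\gamma_E=r$ if and only if $P_E(1)\ne0$.

**1.5.** Let $u=v^2$. Let $H$ be the Hecke algebra of $W$ over $\mathbf C(v)$, with standard basis $(T_w)_{w\in W}$ normalized by $T_s^2=1+(v-v^{-1})T_s$ for $s\in I$. We recall the following facts from [GP, Ch. 7–9].

The algebra $H$ is split semisimple. Its irreducible characters $\chi_E$ are indexed by $\mathrm{Irr}(W)$, and $\chi_E(T_w)\in\mathbf C[v,v^{-1}]$. The orthogonality relations read

$$\sum_{w\in W}\chi_E(T_w)\,\chi_{E'}(T_{w^{-1}})=\delta_{E,E'}\dim(E)\,s_E(u),\tag{a}$$

where the Schur element $s_E$ is the Poincaré polynomial $\prod_{i\in I}\frac{u^{e_i+1}-1}{u-1}$ divided by $D_E$. One has $s_{E\otimes\mathrm{sgn}}(u)=s_E(u^{-1})$.

By 1.1(a),

$$s_E(u)=\pm\,c_E\,u^{-a_E}P_E(-u)/(u-1)^{\sharp I}.\tag{b}$$

We show:

(c) *If $\gamma_E=r$, then $s_E(u)=s_E(u^{-1})$.*

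Let $\sigma$ be the automorphism of $\mathbf C(v)$ over $\mathbf C$ given by $v\mapsto-v^{-1}$. It fixes $v-v^{-1}$, hence the structure constants of $H$. Applying $\sigma$ to the matrices of the $T_w$ in an irreducible representation therefore gives another irreducible representation. So there is an $E'$ with $\chi_{E'}(T_w)=\sigma(\chi_E(T_w))$ for all $w$.

The point $v=\sqrt{-1}$ is fixed by $v\mapsto-v^{-1}$, so $\chi_{E'}(T_w)$ and $\chi_E(T_w)$ take the same value there. At this point the sum in (a) for $(E,E')$ thus equals the sum for $(E,E)$, namely $\dim(E)s_E(-1)$. This is nonzero by (b) and 1.4(a). Hence $E'=E$.

So $\sigma$ fixes every $\chi_E(T_w)$, and by (a) it fixes $s_E$. As $\sigma(u)=u^{-1}$, this proves (c).

By (b), $s_E$ has order $-a_E$ at $u=0$ and degree $\deg P_E-a_E-\sharp I$. Therefore (c) implies:

(d) *If $\gamma_E=r$, then $\deg P_E=2a_E+\sharp I$ and $a_{E\otimes\mathrm{sgn}}=a_E$.*

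**1.6.** It remains to prove 1.3(ii) and the factorization in 1.3(iii), which implies $P_E\in\mathbf N[u]$.

Under external tensor products, $D_E,P_E,c_E$ are multiplicative and $a_E,b_E$ are additive. So an external tensor product is special, or satisfies $P_E(1)\neq0$, exactly when each of its factors does. We may therefore assume from now on that $W$ is irreducible.

## 2. The classical case

**2.1.** In this section $W$ has type $A_{n-1}$, $B_n$ or $D_n$, with $n\ge2$. We put $\epsilon=1$ in type $A$ and $\epsilon=0$ otherwise. The elements of $\mathrm{Irr}(W)$ are labelled by pairs $X,Y$ of finite subsets of $\mathbf N$ as follows [L84, 4.4–4.6], where $m=\sharp X+\sharp Y$.

* In type $A_{n-1}$ we have $Y=\emptyset$, $0\notin X$ and $\sum_{x\in X}x=n+\binom m2$.
* In types $B_n$ and $D_n$ the pair is unordered, $0\notin X\cap Y$, and $\sum_{x\in X}x+\sum_{y\in Y}y=n+\lfloor (m-1)^2/4\rfloor$. The difference $\sharp X-\sharp Y$ is $\pm1$ in type $B$ and $0$ in type $D$. We name the two sets so that $0\notin Y$.

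A label with $X\ne Y$ belongs to exactly one representation. If $E$ has label $X,Y$, then by [L84, pp. 358–359]

$$D_E(u)\doteq(u-1)^\epsilon\prod_{i\in I}(u^{e_i+1}-1)\cdot\frac{\Delta(u)}{\Theta(u)}.\tag{a}$$

Here, with $x,x'$ running through $X$ and $y,y'$ through $Y$,

$$\Delta(u)=\prod_{x'<x}(u^x-u^{x'})\prod_{y'<y}(u^y-u^{y'})\prod_{x,y}(u^x+u^y),$$

$$\Theta(u)=\begin{cases}\prod_x\prod_{h=1}^x(u^h-1)&\text{in type }A,\\[2pt] \prod_x\prod_{h=1}^x(u^{2h}-1)\cdot\prod_y\prod_{h=1}^y(u^{2h}-1)&\text{in types }B,D.\end{cases}$$

**2.2.** Let $M$ be the set of monomials $(-u)^j$ in type $A$, and the set of monomials $\pm u^j$ in types $B,D$, where $j\in\mathbf N$. For $z,z'\in M$ write $z'<z$ if $\deg z'<\deg z$. We encode the label of $E$ by the $m$-element subset

$$Z=\{(-u)^x;\ x\in X\}\cup\{-(-u)^y;\ y\in Y\}$$

of $M$. We show:

$$(1+u)^\epsilon P_E(u)\doteq\prod_{z\in Z,\ z'\in M-Z,\ z'<z}(1-z/z').\tag{a}$$

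By 1.1(a) and 2.1(a), the left side is $\doteq\Theta(-u)/\Delta(-u)$.

Fix $z\in M$ and let $z'<z$ run through $M$. Then $z/z'$ runs through the $(-u)^h$ in type $A$, and through the $\pm u^h$ in types $B,D$, where $1\le h\le\deg z$. Hence

$$\Theta(-u)\doteq\prod_{z\in Z,\ z'\in M,\ z'<z}(1-z/z').$$

Up to sign, $\Delta(-u)$ is the product of the differences $z-z'$ over all two-element subsets of $Z$. Two distinct monomials of the same degree contribute $2z\doteq1$. Hence

$$\Delta(-u)\doteq\prod_{z\in Z,\ z'\in Z,\ z'<z}(1-z/z').$$

Dividing, we obtain (a).

**2.3.** Suppose that $\gamma_E=r$, that is, $P_E(1)\ne0$. A factor in 2.2(a) has the form $1-u^h$ if $z$ and $z'$ have the same sign, and $1+u^h$ otherwise. Factors of the first kind vanish at $u=1$, so none occurs. This has two consequences.

(a) *$(1+u)^\epsilon P_E(u)$ is the product of the factors in 2.2(a), each of the form $1+u^h$.*

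(b) *If $z\in Z$, then $Z$ contains every $z'<z$ in $M$ with the same sign as $z$.*

In (a) we have an equality, because both sides are monic with nonzero constant term.

In type $A$ we have $1\notin Z$. By (b), all monomials in $Z$ have sign $-$, and

$$Z=\{-u,-u^3,\dots,-u^{2m-1}\},\qquad n=m^2-\tbinom m2=m(m+1)/2.$$

In types $B,D$ we have $-1\notin Z$. By (b), all monomials in $Z$ have sign $+$, and

$$Z=\{1,u,\dots,u^{m-1}\},\qquad n=\tbinom m2-\lfloor(m-1)^2/4\rfloor=\lfloor m^2/4\rfloor .$$

In both cases $n$ determines $m$, hence $Z$, hence the label. This label has $X\neq Y$, so it determines $E$. This proves 1.3(ii).

In type $A$ the pair $(z,z')=(-u,1)$ contributes a factor $1+u$ to (a), which cancels $(1+u)^\epsilon$. So in all three types $P_E$ is a product of polynomials $1+u^h$. This is the factorization in 1.3(iii), with $l=2$.

## 3. The exceptional case

**3.1.** Let $W$ be of exceptional type, and let $E$ be special with $\gamma_E=r$. By 1.5(d) we have $a_E=a_{E\otimes\mathrm{sgn}}$. The lists of special representations and of $a$-invariants in [L84, 4.8–4.13] show that this equality holds for exactly six special representations of the five exceptional groups. Five of them, one for each type, appear in the table in 3.2. The sixth is $2100_y$ in type $E_8$, for which $a_E=20$ and $c_E=1$.

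For the sixth, $D_E\in\mathbf Z[u]$ by 1.1(a), and $r=8$. Thus $\gamma_E=r$ would force $2^8$ to divide $D_E(1)=2100$, which is false. This proves 1.3(ii).

**3.2.** The generic degrees of the five remaining representations [L84, pp. 363–372] give the following data. The last column is obtained from the preceding one by replacing $u$ by $-u$ and multiplying by $(1+u)^{\sharp I}$, see 1.5(b).

| $W$ | $\dim E$ | $a_E$ | $c_E$ | $u^{a_E}s_E/c_E$ | $P_E$ |
|---|---|---|---|---|---|
| $G_2$ | $2$ | $1$ | $6$ | $\Phi_6$ | $(1+u)^2\Phi_3$ |
| $F_4$ | $12$ | $4$ | $24$ | $\Phi_4^2\Phi_6^2$ | $(1+u)^4(1+u^2)^2\Phi_3^2$ |
| $E_6$ | $80$ | $7$ | $6$ | $\Phi_3^3\Phi_4^2\Phi_6^2$ | $(1+u)^3(1+u^2)^2(1+u^3)^3\Phi_3^2$ |
| $E_7$ | $512$ | $11$ | $2$ | $\Phi_3^3\Phi_5\Phi_7\Phi_9$ | $(1+u)^2(1+u^3)^2(1+u^5)(1+u^7)(1+u^9)$ |
| $E_8$ | $4480$ | $16$ | $120$ | $\Phi_3^4\Phi_4^4\Phi_6^4\Phi_{10}^2$ | $(1+u)^4(1+u^2)^4(1+u^3)^4\Phi_3^4\Phi_5^2$ |

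Every factor in the last column is either $1+u^s$, or $\Phi_l=1+u+\dots+u^{l-1}$ with $l\in\{3,5\}$ dividing $c_E$. This is the required factorization, and Theorem 1.3 is proved.

**3.3.** The proof also recovers the classification in [L25, 1.17]. The five representations in 3.2 have $P_E(1)\ne0$, so they are superspecial. For the sets $Z$ found in 2.3, formula 2.2(a) gives

$$P_E=(1+u)^{-1}\prod_{h=1}^{m}(1+u^{2h-1})^{m+1-h}\quad\text{in type }A,$$

$$P_E=\prod_{h=1}^{m-1}(1+u^h)^{m-h}\quad\text{in types }B,D,$$

so again $P_E(1)\neq0$. These $E$ are special by [L84, 4.4–4.6]: in type $A$ every representation is special, and in types $B,D$ the sets $X$ and $Y$ interlace. So an irreducible $W$ has a superspecial representation precisely when it is exceptional or of type $A_{k(k+1)/2-1}$, $B_{k^2+k}$ or $D_{k^2}$.
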